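\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\sI{\mathscr{I}}
\def\sL{\mathscr{L}}
\def\bs{\mathbf{s}}
\def\bS{\mathbf{S}}
\def\sq{\mathsf{q}}
\def\dint{\textup{d}}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title{\bfseries Incidences on maximal faces of spherical\\ splitting tessellations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study splitting tessellations of the $d$-dimensional unit sphere, for every $d\ge2$ and every regular directional distribution. We determine the exact law of the number of internal incidences of the typical maximal segment and show that it does not depend on the directional distribution. This property stops at segments. For maximal faces of dimension at least two, the mean number of incidences is still distribution-free, and we compute it, but the law is not distribution-free at any positive time. We also find the exact rate of convergence to the Euclidean law, and show that isotropy minimises the length of the typical maximal segment in the convex order. Our results extend recent work of Hug and Th\"ale, who treated incidences for $d=2$, and correct their incidence formulas and their anisotropic length formulas.
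\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Tessellations built by repeated cell division are not face-to-face. A dividing polytope ends at the boundary of the cell it splits, and is in turn met by the polytopes that split neighbouring cells. The dividing polytopes and their faces are called maximal faces. How often such a face is met in its relative interior is a basic combinatorial characteristic of the model, and has no counterpart for hyperplane tessellations.

For the STIT tessellations of $\RR^d$, introduced by Nagel and Weiss \cite{NW05}, this question is well understood for maximal segments. The law of the number of internal vertices of the typical maximal segment was found in \cite{MNW11,T10} for $d=2$, in \cite{TWN12} for $d=3$, and by Nagel, Nguyen, Th\"ale and Weiss \cite{NNTW} for all $d$. It depends neither on time nor on the directional distribution. The corresponding problem for maximal polygons is raised in \cite{TWN12} and described there as not accessible.

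Less is known on the sphere $\SS^d$. Splitting tessellations of $\SS^2$ were introduced in \cite{DHT}. They were extended to all dimensions, and to regular directional distributions $\kappa$, in \cite{HT19}. Recently, Hug and Th\"ale \cite{HT26} studied the length of the typical maximal segment and its number $\sI_t$ of internal incidences at time $t$. Their results on incidences are for $d=2$. They consider the mean of $\sI_t$ for absolutely continuous $\kappa$ and its law for uniform $\kappa$, and point to the interaction of several birth times as the obstacle in higher dimensions.

The first aim of this paper is to remove both restrictions. For every $d\ge2$ and every regular $\kappa$ we describe the typical maximal segment jointly with its $d-1$ birth times and the incidences it receives from each of its $d$ sides (Theorem \ref{thm:Joint}). This gives an explicit formula for $\PP(\sI_t=n)$, in which $\kappa$ does not appear (Theorem \ref{thm:Law}). The total variation distance from the Euclidean law of \cite{NNTW} turns out to be asymptotic to $\frac d2(2d-1)(d-2)!\,t^{-d}$ as $t\to\infty$. We also identify the limit of $\sI_t/d$ as $d\to\infty$.

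The second aim is to decide how far this independence of $\kappa$ extends. Mean face numbers of random hypersphere tessellations are known to be distribution-free, see \cite{CE67,HS16,KT21}. We obtain an explicit distribution-free formula for the mean number of incidences of the typical maximal $k$-face, for all $1\le k\le d-1$ (Theorem \ref{thm:Mean}). For $k\ge2$, however, the probability of having no incidence depends on $\kappa$ at every time $t>0$ (Theorem \ref{thm:NonUniversal}). Thus \emph{the law of the number of incidences is distribution-free if and only if $k=1$}. We do not obtain a closed formula for this law when $k\ge2$.

Our formulas differ from those of \cite{HT26} in two places. First, the number of incidences on a full great circle is not Poisson distributed. This changes Theorems 8.1 and 8.3 of \cite{HT26}, though not their limits as $t\to\infty$. Second, the length formulas in Theorems 4.1 and 5.1 of \cite{HT26} need a correction for anisotropic $\kappa$. Their isotropic versions are unaffected, and we show that these are extremal in the convex order. Both corrections come with an independent check, see Section \ref{sec:TwoDim} and Remark \ref{rem:Length}.

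The main tool is a Mecke-type formula for maximal faces of any dimension. It is the spherical counterpart of \cite[Proposition 3.2]{NNTW}, from which we take the idea of superposing independent traces from the different sides of a face. The case $k=d-1$ corresponds to \cite[Theorem 7.1]{HT26}, and the version without traces to the mixture representations in \cite{ST13,HT19}. We prove it by following the cell that contains a fixed point, as in the spine decomposition of a branching process.

\medskip

The paper is organised as follows. Sections \ref{sec:Prelim} and \ref{sec:Basic} contain definitions and three elementary lemmas. Section \ref{sec:Poisson} deals with edges of Poisson hypersphere tessellations, and Section \ref{sec:Mecke} with the Mecke-type formula. Incidences are treated in Section \ref{sec:Incidences} and their asymptotics in Section \ref{sec:Asymptotics}. The dependence on $\kappa$ for $k\geq2$ is proved in Section \ref{sec:Dependence}.

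\section{Preliminaries}\label{sec:Prelim}

\subsection{Notation}

Let $d\ge2$. We write $\SS_k$ for the space of $k$-dimensional great subspheres of $\SS^d\subset\RR^{d+1}$ and call the elements of $\SS_{d-1}$ hyperspheres. The closed hemispheres bounded by $S\in\SS_{d-1}$ are $S^+$ and $S^-$, and $\SS_{d-1}[F]$ is the set of hyperspheres meeting $F$. A polytope is the intersection of $\SS^d$ with a polyhedral cone, so that great subspheres are polytopes too. Further, $\cH^k$ is the $k$-dimensional Hausdorff measure, $\nu$ is the uniform distribution on $\SS_{d-1}$, and $\gamma(a,x)=\int_0^xu^{a-1}e^{-u}\,\dint u$. For measurability matters we refer to \cite{HT19}.

Throughout, $\kappa$ is a probability measure on $\SS_{d-1}$ which is \emph{regular}: the hyperspheres through any given point form a $\kappa$-null set. Hyperspheres are in general position if any $d+1$ or fewer of their normals are linearly independent. Regularity has two consequences.
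\begin{itemize}
\item[(R1)] If each of a sequence of random hyperspheres has a conditional law, given its predecessors, which is absolutely continuous with respect to $\kappa$, then they are almost surely in general position.
\item[(R2)] For a polytope $F$, $\kappa$-almost every $S$ either misses $F$ or has points of $F$ strictly on both sides. Indeed, any other $S$ contains one of the finitely many non-empty faces of $F$.
\end{itemize}

For a great circle $L$, let $\kappa_L$ be the law of a point chosen uniformly from the pair $S\cap L$, where $S$ has law $\kappa$. This measure is diffuse and antipodally symmetric. We call
\[
\lambda(e):=2\kappa_L(e)
\]
the \emph{$\kappa$-length} of an arc $e\subset L$. Half circles have $\kappa$-length $1$ and full circles have $\kappa$-length $2$. For $\kappa=\nu$ we have $\lambda=\cH^1/\pi$. We orient all great circles in some measurable way, and write $[v,v+r]$ for the positively oriented arc of length $r$ starting at $v$. Finally, $\kappa_\cap$ is the law of the intersection of $d-1$ independent hyperspheres with law $\kappa$.

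\subsection{Tessellations and typical maximal faces}

Let $\eta$ be a Poisson process on $\SS_{d-1}\times(0,\infty)$ whose intensity measure is the product of $\kappa$ and Lebesgue measure. The hyperspheres with marks at most $s$ generate the Poisson hypersphere tessellation $X_s$. The tessellation that they induce on a fixed polytope $F$ is denoted by $X_s\wedge F$.

The \emph{splitting process} $(Y^F_u)_{u\ge0}$ in a polytope $F$ of dimension at least one starts from $\{F\}$. Each cell $c$, independently of the others, is replaced by $c\cap S^+$ and $c\cap S^-$ at rate ${\bf1}\{S\cap c\ne\varnothing\}\,\kappa(\dint S)$. Since every cell splits at rate at most one, there is no explosion. For $F=\SS^d$ we obtain the splitting tessellation $Y_t$. The sets $c\cap S$ created up to time $t$ are its \emph{maximal polytopes}. Their $k$-dimensional faces form the set $\cM_k(t)$ of \emph{maximal $k$-faces}, which are called maximal segments if $k=1$. We always assume that $1\le k\le d-1$ and put
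\[
m:=d-k,\qquad N_k(t):=\EE|\cM_k(t)|.
\]

An \emph{internal incidence} of $F\in\cM_k(t)$ is a maximal polytope of $Y_t$ which meets $\relint F$ but does not contain $F$. Their number is $\sI(F)$. For $d=2$ this is the definition in \cite[Section 8]{HT26}. If $h(F)$ is a characteristic of $F$, possibly depending on the whole process, its law for the \emph{typical} maximal $k$-face is
\[
\frac1{N_k(t)}\,\EE\sum_{F\in\cM_k(t)}{\bf1}\{h(F)\in\,\cdot\,\}.
\]
For rotation-invariant characteristics this agrees with the definition by centre functions in \cite{HT19,HT26}. Taking $h=\sI$ defines the random variable $\sI^{(k)}_t$. We abbreviate $\sI_t:=\sI_t^{(1)}$ and write $\sL_t$ for the length of the typical maximal segment. The typical edge of $X_t$ and its length $\overline\sL_t$ are defined in the same way.

\section{Traces of splitting tessellations}\label{sec:Basic}

The first two lemmas are versions of familiar properties of STIT and splitting tessellations, compare \cite{NW05,DHT,HT19}. We include the proofs, since we need them for polytopes lying in the boundary of a cell and for entire subspheres.

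\begin{lemma}\label{lem:Trace}
Let $W$ be a $d$-dimensional polytope and $F\subset W$ a polytope of dimension $k\ge1$. Then the non-empty sets $c\cap F$, $c\in Y_u^W$, form a splitting process in $F$. Its jumps correspond bijectively to the dividing polytopes of $Y^W$ that meet $\relint F$.
\end{lemma}

\begin{proof}
Suppose that $G=c\cap F$ has dimension $k$, as is the case initially. By (R2), a hypersphere $S$ that splits $c$ almost surely does one of two things. It may miss $G$. Then one daughter cell has trace $G$, while the other daughter and $c\cap S$ miss $F$. Or it cuts $G$ into two $k$-dimensional pieces, and then $c\cap S$ meets $\relint G\subset\relint F$. Conversely, every hypersphere that cuts $G$ also cuts $c$. So $G$ is split at rate ${\bf1}\{S\cap G\neq\varnothing\}\kappa(\dint S)$, independently of the other traces, and the claim follows by induction over the jumps.
\end{proof}

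\begin{lemma}\label{lem:Spine}
Let $F$ be a polytope of dimension $k\ge1$ and $x\in\relint F$, and let $c_u(x)$ be the cell of $X_u\wedge F$ containing $x$. Whenever this cell is cut, start an independent splitting process in the piece that does not contain $x$. Together with $c_u(x)$, these processes form a splitting process in $F$. In particular,
\begin{equation}\label{eq:CellCount}
\EE|Y_u^F|=\EE|X_u\wedge F|.
\end{equation}
\end{lemma}

\begin{proof}
The cell $c_u(x)$ is split at rate ${\bf1}\{S\cap c_u(x)\ne\varnothing\}\kappa(\dint S)$, and all other cells follow the required dynamics by construction. Hence the cell containing $x$ has the same law in both models. The number of cells of a tessellation of $F$ is the integral over $x\in F$ of the reciprocal $\cH^k$-measure of the cell containing $x$. This gives \eqref{eq:CellCount}.
\end{proof}

For $u>0$ define a probability distribution on $\{0,1,2,\ldots\}$ by
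\begin{equation}\label{eq:q}
\sq_u(0):=e^{-u},\qquad \sq_u(n):=\frac{2^{n-1}e^{-u}\gamma(n,u)}{(n-1)!},\quad n\ge1.
\end{equation}

\begin{lemma}\label{lem:Circle}
Let $e$ be an arc of length at most $\pi$. The number of splits of $Y^e$ up to time $u$ is Poisson distributed with mean $u\lambda(e)$. For a great circle $L$, the number of splits of $Y^L$ up to time $u$ has law $\sq_u$, whose mean is $2u-1+e^{-u}$.
\end{lemma}

\begin{proof}
An arc $G$ of length at most $\pi$ is split at rate $\lambda(G)$, and $\lambda$ is additive. So the total rate in $e$ is always $\lambda(e)$. A great circle is split at rate $1$, into two half circles. From then on the total rate is $2$. Thus, for $n\ge1$, the probability of $n$ splits is
\[
\int_0^ue^{-(u-v)}\,e^{-2v}\frac{(2v)^{n-1}}{(n-1)!}\,\dint v=\sq_u(n).
\]
The mean is the integral over $v\in(0,u)$ of the expected rate $2-e^{-v}$.
\end{proof}

\section{Edge lengths in a Poisson hypersphere tessellation}\label{sec:Poisson}

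When edges are measured by their $\kappa$-length, their distribution is the same for all $\kappa$. To state this, define the measure
\begin{equation}\label{eq:w}
w_s(\dint x):=e^{-s}\delta_2(\dint x)+2se^{-s}\delta_1(\dint x)+2s^2e^{-sx}{\bf1}\{0<x<1\}\,\dint x,
\end{equation}
which has total mass $2s+e^{-s}$. For $v\in L$ and $0<x<1$, let $e(v,x)$ be the shortest arc $[v,v+r]$ of $\kappa$-length $x$, and put $e(v,1):=[v,v+\pi]$.

\begin{lemma}\label{lem:Arcs}
Let $L$ be a great circle and $E$ a standard exponential random variable. For measurable $h\ge0$,
\[
\EE\sum_{e\in X_s\wedge L}h(e)=e^{-s}h(L)+2s\int_L\EE h\big(e(v,\min\{E/s,1\})\big)\,\kappa_L(\dint v).
\]
In particular, $\EE\sum_{e\in X_s\wedge L}\delta_{\lambda(e)}=w_s$.
\end{lemma}

\begin{proof}
With probability $e^{-s}$ the only cell is $L$. Otherwise every cell is an arc, and we sum over the starting points. By the Mecke equation \cite[Theorem 4.1]{LP}, this amounts to adding a pair $\pm v$ and integrating with respect to $2s\kappa_L(\dint v)$. The arc from $v$ ends at the first other cut point in $[v,v+\pi]$, or at $-v$ if there is none. On this half circle the other cut points form a Poisson process with the diffuse intensity measure $s\lambda$.
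\end{proof}

\begin{theorem}\label{thm:Edge}
Let $d\ge2$, $t>0$, and let $\kappa$ be regular. The $\kappa$-length of the typical edge of $X_t$ has law $w_t/(2t+e^{-t})$. For $0\le r<\pi$,
\begin{equation}\label{eq:Edge}
\PP(\overline\sL_t>r)=\frac1{2t+e^{-t}}\Big(e^{-t}+2t\int_{\SS_1}\int_Le^{-t\lambda([v,v+r])}\,\kappa_L(\dint v)\,\kappa_\cap(\dint L)\Big),
\end{equation}
and the remaining mass sits at $\pi$ and $2\pi$, with weights $2te^{-t}/(2t+e^{-t})$ and $e^{-t}/(2t+e^{-t})$.

For continuous convex $\varphi:[0,2\pi]\to\RR$, the expectation $\EE\varphi(\overline\sL_t)$ is minimal for $\kappa=\nu$. If $\varphi$ is strictly convex, the minimum is attained precisely when $\kappa_L$ is uniform for $\kappa_\cap$-almost all $L$.
\end{theorem}

\begin{proof}
Each edge lies in exactly $d-1$ hyperspheres. By the multivariate Mecke equation \cite[Theorem 4.4]{LP}, the expected sum of $h$ over all edges is
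\begin{equation}\label{eq:EdgeMecke}
\frac{t^{d-1}}{(d-1)!}\int_{\SS_1}\EE\sum_{e\in X_t\wedge L}h(e)\,\kappa_\cap(\dint L).
\end{equation}
The distributional statements now follow from Lemma \ref{lem:Arcs}.

For the inequality, parametrise $L$ by arc length. Let $Q:\RR\to\RR$ be the generalised inverse of the distribution function of the periodic lift of $\lambda$, so that $Q(a+1)=Q(a)+\pi$. If $a$ is uniform on $(0,2)$, then $v=Q(a)$ has law $\kappa_L$, and $e(v,x)$ has length $Q(a+x)-Q(a)$ almost surely. This length is $1$-periodic in $a$, and its mean is
\[
\int_0^1\big(Q(a+x)-Q(a)\big)\,\dint a=\int_0^x\big(Q(a+1)-Q(a)\big)\,\dint a=\pi x.
\]
So, given that the typical edge has $\kappa$-length $x$, its expected length is $\pi x$. For $\kappa=\nu$ its length equals $\pi x$, and Jensen's inequality applies. For strictly convex $\varphi$, equality means that for $\kappa_\cap$-almost all $L$ we have $Q(a+x)-Q(a)=\pi x$ for almost all $(a,x)$. This says that $\kappa_L$ is uniform.
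\end{proof}

\begin{remark}\label{rem:Length}
In \cite[Theorem 4.1]{HT26}, the place of $\lambda([v,v+r])$ in \eqref{eq:Edge} is taken by $\kappa_L([v-r,v+r])$, which is the average of $\lambda([v,v+r])$ and $\lambda([v-r,v])$. Formula \eqref{eq:Edge} holds for either orientation. By strict convexity of the exponential function, the formula in \cite{HT26} therefore gives a smaller value unless these two numbers agree almost everywhere. If they agree for all $r$, then $\kappa_L$ is symmetric about $\kappa_L$-almost every point, and hence uniform.

This fails, for example, if $\kappa$ is the average of $\nu$ and a regular measure concentrated close to a single hypersphere. The formula in \cite{HT26} then yields a mean below $2\pi/(2t+e^{-t})$. But this value is forced for every $\kappa$, because $n$ hyperspheres have total edge length $2\pi\binom n{d-1}$.
\end{remark}

\section{A Mecke-type formula for maximal faces}\label{sec:Mecke}

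Let $F\in\cM_k(t)$ be a face of the maximal polytope that splits the cell $c$. By (R1), exactly $m$ of the hyperspheres used in the construction contain $F$. We call them $S_1,\ldots,S_m$, in the order in which they appear. Then $S_m$ splits $c$, and the others split ancestors of $c$. In particular, $F$ is a face of only one maximal polytope. The times of these splits form the \emph{birth-time vector}
\[
\bs=\bs(F)\in\Delta_t:=\{(s_1,\ldots,s_m):0<s_1<\ldots<s_m<t\}.
\]

For $i<m$, let $W_i$ be the cell born at time $s_i$ which is neither $c$ nor an ancestor of $c$. Let $W_m$ and $W_{m+1}$ be the two daughters of $c$, labelled by a fair coin. We call $W_1,\ldots,W_{m+1}$ the \emph{flanks} of $F$. Each of them contains $F$. Their ages $u_i$ at time $t$ will be used throughout, together with the abbreviations $s$ and $A$:
\begin{equation}\label{eq:Ages}
s:=s_m,\qquad u_i:=t-s_i\quad(i\le m),\qquad u_{m+1}:=t-s,\qquad A:=u_1+\ldots+u_{m+1}.
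\end{equation}
Let $\tau_i$ be the trace on $F$ of the evolution inside $W_i$, viewed as a path on the time interval $[0,u_i]$. Let $I_i$ be the number of maximal polytopes created by this evolution that meet $\relint F$.

\begin{theorem}\label{thm:Mecke}
Let $t>0$ and $1\le k\le d-1$. Almost surely, every $F\in\cM_k(t)$ satisfies $\sI(F)=I_1+\ldots+I_{m+1}$, and $I_i$ is the number of jumps of $\tau_i$. For measurable $g\ge0$,
\begin{equation}\label{eq:Mecke}
\EE\sum_{F\in\cM_k(t)}g(F,\bs,\tau_1,\ldots,\tau_{m+1})
=2^{m-1}\int_{\Delta_t}\int_{\SS_{d-1}^m}\EE\sum_{F\in X_s\wedge L}\bar g(F,\bs)\,\kappa^m(\dint\bS)\,\dint\bs.
\end{equation}
Here $L=S_1\cap\ldots\cap S_m$, and $\bar g(F,\bs)$ is the expectation of $g(F,\bs,Y^{F,1},\ldots,Y^{F,m+1})$ for independent splitting processes $Y^{F,i}$ in $F$ run for the times $u_i$.
\end{theorem}

\begin{proof}
Suppose that an ancestor of $c$ is split by a hypersphere $S\notin\{S_1,\ldots,S_{m-1}\}$. Then $F\subset S^+$, say, and $F\not\subset S$, so that $\relint F$ misses $S^-$. Neither this split nor anything born in the piece that it cuts off gives an incidence. The maximal polytopes in $S_1,\ldots,S_m$ contain $F$ and are not counted. All other maximal polytopes are born inside the flanks, and none of them contains $F$. Hence $\sI(F)=I_1+\ldots+I_{m+1}$.

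Let $\Sigma$ be the left-hand side of \eqref{eq:Mecke}. We average over the coin, and use that the integral of $1/\cH^d(W)$ over a cell $W$ is one. This gives
\[
\Sigma=\frac12\int_{\SS^d}\EE\sum_{F\in\cM_k(t):\,x\in W_m\cup W_{m+1}}\frac{g(F,\bs,\tau_1,\ldots,\tau_{m+1})}{\cH^d(W_{m+1})}\,\cH^d(\dint x),
\]
where $W_{m+1}$ now denotes the daughter containing $x$.

Fix $x$ and construct the splitting process from $\eta$ as in Lemma \ref{lem:Spine}. The faces in the sum are then exactly the $k$-faces $F$ of $c_s(x)$ that lie in $S$, where $(S,s)$ runs through the points of $\eta$ with $s<t$. For such a face, $W_{m+1}=c_s(x)$. The face, its birth times and its flanks are determined by $\eta$ up to time $s$. Given this information, the evolutions in the flanks are independent splitting processes. For $W_1,\ldots,W_m$ this holds by construction. For $W_{m+1}$ it follows from the strong Markov property of $\eta$ and Lemma \ref{lem:Spine}. By Lemma \ref{lem:Trace}, $I_i$ is the number of jumps of $\tau_i$, and we may replace $g$ by $\bar g(F,\bs)$.

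The resulting expression involves only $\eta$, and we interchange the sum with the integral over $x$. The faces that occur are obtained as follows. Choose points $(S_1,s_1),\ldots,(S_m,s_m)$ of $\eta$ with $\bs\in\Delta_t$. Then choose a cell $F$ of the tessellation induced on $L=S_1\cap\ldots\cap S_m$ by the other hyperspheres with marks below $s$. By general position, $F$ is a face of exactly $2^m$ cells of $X_s$. Therefore
\[
\int_{\SS^d}\frac{{\bf1}\{F\text{ is a face of }c_s(x)\}}{\cH^d(c_s(x))}\,\cH^d(\dint x)=2^m.
\]
So $\Sigma$ is $2^{m-1}$ times the expected sum of $\bar g(F,\bs)$ over all these choices. The multivariate Mecke equation turns this into \eqref{eq:Mecke}.
\end{proof}

\section{Internal incidences}\label{sec:Incidences}

\subsection{Expectation}

By Schl\"afli's formula \cite[Lemma 8.2.1]{SW}, $n\ge1$ hyperspheres in general position divide $\SS^k$ into $2\sum_{i=0}^k\binom{n-1}i=2\sum_{j\ge0}\binom n{k-2j}$ cells. For $n=0$ the last expression equals $1+(-1)^k$ instead of $1$. Hence, for every $L\in\SS_k$ and every regular $\kappa$,
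\begin{equation}\label{eq:C}
\EE|X_s\wedge L|=C_k(s):=2\sum_{j=0}^{\lfloor k/2\rfloor}\frac{s^{k-2j}}{(k-2j)!}-(-1)^ke^{-s},
\end{equation}
compare \cite[Theorem 1.1]{GKT}. Theorem \ref{thm:Mecke} with $g=1$ gives
\begin{equation}\label{eq:N}
N_k(t)=\frac{2^{m-1}}{(m-1)!}\int_0^ts^{m-1}C_k(s)\,\dint s.
\end{equation}
For $k=1$ we have $C_1(s)=2s+e^{-s}$, and the integral in \eqref{eq:N} equals
\[
D_t:=\frac{2t^d}d+\gamma(d-1,t).
\]

\begin{theorem}\label{thm:Mean}
Let $1\le k\le d-1$, $m=d-k$ and $t>0$. For every regular $\kappa$,
\[
\EE\sI_t^{(k)}=\frac{\frac2m\,t^mC_k(t)+\int_0^t(t^{m-1}-r^{m-1})\,C_k(t+r)\,\dint r}{\int_0^ts^{m-1}C_k(s)\,\dint s}-(m+1).
\]
In particular,
\begin{equation}\label{eq:MeanSegment}
\EE\sI_t=\frac1{D_t}\Big(\frac{d^2-d+2}{d(d-1)}\,t^d-(d+e^{-t})\gamma(d-1,t)+\frac{2t^{d-1}e^{-t}}{d-1}+t^{d-2}e^{-t}(1-e^{-t})\Big).
\end{equation}
\end{theorem}

\begin{proof}
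Each split adds one cell. By \eqref{eq:CellCount}, the expected number of jumps of $Y^{F,i}$ is thus $\EE|X'_{u_i}\wedge F|-1$, where $X'$ is an independent copy of $X$. The superposition of $X_s$ and $X'_{u_i}$ has the law of $X_{s+u_i}$. Summing over $F\in X_s\wedge L$ and taking expectations therefore gives $C_k(s+u_i)-C_k(s)$. By Theorem \ref{thm:Mecke},
\[
N_k(t)\big(\EE\sI_t^{(k)}+m+1\big)=2^{m-1}\int_{\Delta_t}\sum_{i=1}^{m+1}C_k(s+u_i)\,\dint\bs.
\]
We have $s+u_m=s+u_{m+1}=t$, and $s+u_i=t+(s-s_i)$ for $i<m$. By symmetry in $s_1,\ldots,s_{m-1}$, the last integral, multiplied by $(m-1)!$, equals
\[
\frac2m\,t^mC_k(t)+(m-1)\int_0^ts^{m-2}\int_0^sC_k(t+r)\,\dint r\,\dint s,
\]
where the second term is absent if $m=1$. Fubini's theorem and \eqref{eq:N} give the first formula. Inserting $C_1$ and $m=d-1$ gives the second.
\end{proof}

\subsection{Full distribution for maximal segments}

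Now let $k=1$. A maximal segment has $d-1$ birth times and $d$ flanks, and \eqref{eq:Ages} becomes
\[
s=s_{d-1},\qquad A=dt-2s_{d-1}-s_{d-2}-\ldots-s_1.
\]
Let $\Lambda_t$ be the $\kappa$-length of the typical maximal segment.

\begin{theorem}\label{thm:Joint}
Let $d\ge2$, $t>0$, and let $\kappa$ be regular. The typical maximal segment has the following properties.
\begin{itemize}
\item[(i)] The joint law of its birth-time vector and $\Lambda_t$ is $\frac{(d-2)!}{D_t}\,{\bf1}\{\bs\in\Delta_t\}\,w_s(\dint x)\,\dint\bs$.
\item[(ii)] Given $\bs$, the segment is distributed as the typical edge of $X_s$.
\item[(iii)] Given $\bs$ and the segment, $I_1,\ldots,I_d$ are independent. If $\Lambda_t=x\le1$, then $I_i$ is Poisson distributed with mean $xu_i$. If $\Lambda_t=2$, then $I_i$ has law $\sq_{u_i}$.
\end{itemize}
In particular, the joint law of $(\bs,\Lambda_t,I_1,\ldots,I_d)$ does not depend on $\kappa$.
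\end{theorem}

\begin{proof}
Divide \eqref{eq:Mecke} by $N_1(t)=2^{d-2}D_t/(d-2)!$. The circle $L$ in that formula has law $\kappa_\cap$. Hence (i) follows from Lemma \ref{lem:Arcs}, (ii) from \eqref{eq:EdgeMecke}, and (iii) from the definition of $\bar g$ and Lemma \ref{lem:Circle}.
\end{proof}

\begin{theorem}\label{thm:Law}
Let $d\ge2$, $t>0$, and let $\kappa$ be regular. For $n\in\{0,1,2,\ldots\}$,
\begin{equation}\label{eq:Law}
\PP(\sI_t=n)=\frac{(d-2)!}{D_t}\int_{\Delta_t}\bigg(e^{-s}(\sq_{u_1}*\cdots*\sq_{u_d})(n)+\frac{2sA^ne^{-A-s}}{n!}+\frac{2s^2A^n\gamma(n+1,A+s)}{n!\,(A+s)^{n+1}}\bigg)\dint\bs,
\end{equation}
where $*$ denotes convolution and $\sq_u$ is given by \eqref{eq:q}. Equivalently, for $0\le z\le1$,
\[
\EE z^{\sI_t}=\frac1{D_t}\int_0^t\int\psi_x(t-s)^2\Big(\int_{t-s}^t\psi_x(u)\,\dint u\Big)^{d-2}w_s(\dint x)\,\dint s,
\]
where
\[
\psi_x(u):=e^{-(1-z)xu}\quad(x\le1),\qquad\psi_2(u):=\frac{ze^{-2(1-z)u}-(1-z)e^{-u}}{2z-1},
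\]
and $\psi_2$ is extended continuously to $z=1/2$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:Joint} to the three parts of $w_s$. The atom at $2$ gives the first term in \eqref{eq:Law}. Given $\bs$ and $\Lambda_t=x\le1$, the sum $\sI_t$ is Poisson distributed with mean $xA$. So the atom at $1$ gives the second term, and the third is
\begin{equation}\label{eq:Third}
2s^2\int_0^1e^{-sx}\frac{(xA)^n}{n!}e^{-xA}\,\dint x.
\end{equation}
The conditional generating function of $I_i$ is $\psi_x(u_i)$. For $x=2$ this follows from the proof of Lemma \ref{lem:Circle}, which gives $e^{-u}+z\int_0^ue^{-(u-v)}e^{-2(1-z)v}\,\dint v=\psi_2(u)$. The product of these functions is symmetric in $s_1,\ldots,s_{d-2}$, so the integral over these variables factorises.
\end{proof}

Theorem \ref{thm:Joint} also gives the length distribution, which replaces \cite[Theorem 5.1]{HT26} in the anisotropic case.

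\begin{corollary}\label{cor:Length}
For $0\le r<\pi$,
\[
\PP(\sL_t>r)=\frac1{D_t}\Big(\gamma(d-1,t)+2\int_{\SS_1}\int_L\int_0^ts^{d-1}e^{-s\lambda([v,v+r])}\,\dint s\,\kappa_L(\dint v)\,\kappa_\cap(\dint L)\Big),
\]
and $\PP(\sL_t=\pi)=2\gamma(d,t)/D_t$, $\PP(\sL_t=2\pi)=\gamma(d-1,t)/D_t$. The extremal property in Theorem \ref{thm:Edge}, including its equality case, holds for $\sL_t$ as well.
\end{corollary}

\begin{proof}
By (i) and (ii), the law of $\sL_t$ is the mixture of the laws of $\overline\sL_s$ with respect to the density $s^{d-2}(2s+e^{-s})/D_t$ on $(0,t)$. This density does not depend on $\kappa$, so Theorem \ref{thm:Edge} applies.
\end{proof}

\subsection{The two-dimensional case}\label{sec:TwoDim}

For $d=2$, formula \eqref{eq:MeanSegment} reads
\begin{equation}\label{eq:MeanTwo}
\EE\sI_t=\frac{2t^2-2+2(1+t)e^{-t}}{t^2+1-e^{-t}},
\end{equation}
whereas the numerator in \cite[Theorem 8.1]{HT26} is $2t^2-2t+2-2e^{-t}$. The difference comes from \cite[Lemma 8.2]{HT26}, which takes the number of incidences on one side of the first great circle to be Poisson distributed. That side is initially hit at rate $1$. After its first split, however, it consists of two lunes, each of which produces incidences at rate $1$.

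Accordingly, the summand $2^ne^{-t}\gamma(n+1,t)/n!$ in the numerator of \cite[Theorem 8.3]{HT26} has to be replaced by $\int_0^te^{-s}(\sq_{t-s}*\sq_{t-s})(n)\,\dint s$. The two agree for $n=0$. For $n=1$ the correct value is $e^{-t}(1-e^{-t})^2$. The other summands coincide with those in \eqref{eq:Law}.

Formula \eqref{eq:MeanTwo} can be checked by double counting. The expected number of maximal segments is $t^2+1-e^{-t}$, so on average $t^2$ of them are born after the first circle. Each of these is an incidence of the two older segments on which it ends. The only exceptions are the first segments in the two hemispheres, which have both ends on the first circle. Their expected number is
\[
2\int_0^te^{-s}(1-e^{-(t-s)})\,\dint s=2-2(1+t)e^{-t}.
\]
Subtracting this from $2t^2$ gives the numerator of \eqref{eq:MeanTwo}.

\section{Large-time and high-dimensional behaviour}\label{sec:Asymptotics}

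By \cite[Section 3.5]{NNTW}, the typical maximal segment of a STIT tessellation of $\RR^d$ has $n$ internal vertices with probability
\[
p_d(n):=\frac{d\,(d-2)!}{t^d}\int_{\Delta_t}\frac{s^2A^n}{(A+s)^{n+1}}\,\dint\bs,
\]
which by scaling does not depend on $t$. We write $d_{\rm TV}(\sI_t,p_d):=\sup_B|\PP(\sI_t\in B)-p_d(B)|$.

\begin{corollary}
For all $d\geq2$ and $t>0$,
\[
d_{\rm TV}(\sI_t,p_d)\le\PP(\sL_t\ge\pi)=\frac{2\gamma(d,t)+\gamma(d-1,t)}{D_t}.
\]
The bound is asymptotically sharp, and
\[
\lim_{t\to\infty}t^d\,d_{\rm TV}(\sI_t,p_d)=\frac d2\,(2d-1)\,(d-2)!.
\]
\end{corollary}

\begin{proof}
Extend the integral in \eqref{eq:Third} to $(0,\infty)$ and use $D_t\ge2t^d/d$. This shows that $\PP(\sI_t=n,\sL_t<\pi)\le p_d(n)$ for all $n$, which proves the upper bound. As $t\to\infty$, that bound is asymptotic to $\frac d2(2d-1)(d-2)!\,t^{-d}$.

For the lower bound, let $B_t$ be the set of integers within distance $t^{2/3}$ of $dt$ or $2dt$. Given $\sL_t\ge\pi$, the time $s$ has a density proportional to $s^{d-2}(2s+1)e^{-s}$ on $(0,t)$. Hence all $t-u_i$ remain bounded in probability. By Theorem \ref{thm:Joint}(iii) and the proof of Lemma \ref{lem:Circle}, $\sI_t$ is then within order $\sqrt t$ of $dt$ on half circles and of $2dt$ on full circles. Thus $\PP(\sI_t\in B_t\mid\sL_t\ge\pi)\to1$.

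On the other hand, take $t=1$ in the definition of $p_d$. Then $1\le A+s\le d$, so $A^n/(A+s)^{n+1}\le e^{-ns/d}$ and
\[
p_d(n)\le d\int_0^1s^de^{-ns/d}\,\dint s=O(n^{-d-1}).
\]
It follows that $p_d(B_t)=O(t^{-d-1/3})$, which is negligible compared with $\PP(\sL_t\geq\pi)$.
\end{proof}

\begin{corollary}
Fix $t>0$, let $\Lambda$ have law $w_t/(2t+e^{-t})$, and choose any regular $\kappa$ in each dimension. As $d\to\infty$, $\sI_t/d$ converges in distribution to
\[
\frac{t\Lambda}2\,{\bf1}\{\Lambda\le1\}+\Big(t-1+\frac{1-e^{-t}}t\Big){\bf1}\{\Lambda=2\}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:Joint}(i), $s\to t$ in probability, and the law of $\Lambda_t$ tends to that of $\Lambda$ in total variation. Given $s$ and $\Lambda_t=x$, the times $s_1,\ldots,s_{d-2}$ are the order statistics of independent uniform variables on $(0,s)$. So $I_1+\ldots+I_{d-2}$ is a sum of independent, identically distributed variables, with second moments bounded in terms of $t$. Their mean is $x(t-s/2)$ if $x\le1$, and $s^{-1}\int_{t-s}^t(2u-1+e^{-u})\,\dint u$ if $x=2$. Since $I_{d-1}+I_d$ has bounded mean, the claim follows from Chebyshev's inequality.
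\end{proof}

\section{Dependence on the directional distribution for $k\ge2$}\label{sec:Dependence}

Theorems \ref{thm:Mean} and \ref{thm:Law} suggest that the law of $\sI^{(k)}_t$ might be distribution-free for all $k$. This is false, even close to the isotropic case.

\begin{theorem}\label{thm:NonUniversal}
Let $2\le k\le d-1$, $t>0$ and $\varepsilon>0$. Then $\kappa\mapsto\PP(\sI_t^{(k)}=0)$ is not constant on the set of probability measures whose density with respect to $\nu$ lies between $1-\varepsilon$ and $1+\varepsilon$. Consequently, for each $t>0$, the law of $\sI_t^{(k)}$ is the same for all regular $\kappa$ if and only if $k=1$.
\end{theorem}

\begin{proof}
We show that constancy would force a linear identity for a functional of finitely many hyperspheres. We then violate this identity by flipping two small simplices.

\smallskip
\emph{Step 1: Reduction to facet numbers.} Let $\xi$ be a finite family of hyperspheres in general position, and let $0<\theta<1$. Put
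\[
H_\theta(\xi):=\sum_F\theta^{f(F)},
\]
where $F$ runs through the $k$-faces of the tessellation generated by $\xi$, and $f(F)$ is the number of $(k-1)$-faces of $F$. Then $H_\theta(\xi)\le2(|\xi|+1)^d$. This bound justifies all interchanges of limits below. Let $\xi_\mu$ denote a Poisson process of hyperspheres with intensity measure $\mu$. For $\bs\in\Delta_t$ put
\[
T:=s+A\in(t,(m+1)t),\qquad\theta:=s/T.
\]

Given $F$ and $\bs$, none of the processes $Y^{F,i}$ jumps with probability $\exp(-A\kappa(\SS_{d-1}[F]))$. This is also the probability that an independent process $\xi_{A\kappa}$ misses $F$. Colour each hypersphere of $\xi_{T\kappa}$ red with probability $\theta$, independently. A cell of the red tessellation of $L$ that is missed by all other hyperspheres is the same as a cell of the full tessellation of $L$ all of whose facets are red. Hence
\[
\EE\sum_{F\in X_s\wedge L}e^{-A\kappa(\SS_{d-1}[F])}=\EE\sum_{F\in X_T\wedge L}\theta^{f(F)}.
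\]
Theorem \ref{thm:Mecke} and the multivariate Mecke equation now give
\begin{equation}\label{eq:Void}
N_k(t)\,\PP(\sI_t^{(k)}=0)=2^{m-1}m!\int_{\Delta_t}T^{-m}\,\EE H_\theta(\xi_{T\kappa})\,\dint\bs.
\end{equation}
By \eqref{eq:N}, $N_k(t)$ does not depend on $\kappa$. Suppose, for a contradiction, that \eqref{eq:Void} is constant on the set of measures in the theorem.

\smallskip
\emph{Step 2: A linear identity.} Let $j:=m+2k+2$. Take probability measures $\mu_i,\mu_i'$ with bounded $\nu$-densities and put $\kappa=\nu+\sum_{i=1}^j\varepsilon_i(\mu_i-\mu_i')$ for small $\varepsilon_i$. We use
\[
\EE H_\theta(\xi_{T\kappa})=e^{-T}\sum_{n\ge0}\frac{T^n}{n!}\int H_\theta\,\dint\kappa^n
\]
and differentiate \eqref{eq:Void} once with respect to each $\varepsilon_i$ at zero. This shows that the function
\[
G(S_1,\ldots,S_j):=\int_{\Delta_t}T^{j-m}\,\EE H_\theta\big(\xi_{T\nu}\cup\{S_1,\ldots,S_j\}\big)\,\dint\bs
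\]
has integral zero with respect to $\bigotimes_{i=1}^j(\mu_i-\mu'_i)$.

The combinatorial type of an arrangement is determined by the signs of the $(d+1)\times(d+1)$ determinants of its normals, see \cite[Chapter 3]{OM}. So $G$ is continuous at tuples in general position. Letting $\mu_i$ and $\mu_i'$ shrink to points, we find that
\begin{equation}\label{eq:Alternating}
\sum_{K\subset\{1,\ldots,j\}}(-1)^{|K|}\,G(\bS^K)=0
\end{equation}
whenever $S_1,\ldots,S_j,S_1',\ldots,S_j'$ are in general position. Here $\bS^K$ has the entry $S_i'$ for $i\in K$ and the entry $S_i$ otherwise.

\smallskip
\emph{Step 3: A doubly degenerate configuration.} Partition $\{1,\ldots,j\}$ into sets $R,B,B'$ of sizes $m,k+1,k+1$. Put $Z:=R\cup B$ and $Z':=R\cup B'$, which are sets of size $d+1$. Fix orthogonal points $x,x'\in\SS^d$. We choose normals $a_i$ of $S_i$ and $a_i'$ of $S_i'$, not necessarily of unit length, such that
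\begin{equation}\label{eq:Orth}
a_i\perp x\quad(i\in Z),\qquad a_i\perp x'\quad(i\in Z'),
\end{equation}
and such that the following two conditions hold. In them, $V:=\{a_i:i\in R\}^\perp$, and $\ell_i$ is the restriction of $\langle a_i,\cdot\,\rangle$ to $V$.
\begin{itemize}
\item[(a)] Any $d+1$ of the $2j$ normals are linearly independent, except for the families $(a_i)_{i\in Z}$ and $(a_i)_{i\in Z'}$.
\item[(b)] We have $\sum_{i\in B}\ell_i=\sum_{i\in B'}\ell_i=0$. Exactly one of the numbers $\ell_i(x')$, $i\in B$, is negative and the others are positive. The same holds for the numbers $\ell_i(x)$, $i\in B'$.
\end{itemize}

To see that this is possible, consider the linear space of all tuples satisfying \eqref{eq:Orth}. Each determinant in (a) is a non-zero polynomial on this space. Indeed, since $m<d$, the family in question has two distinct members of which one is allowed to be $x$ and the other $x'$. The remaining $d-1$ members can be taken as a basis of $\{x,x'\}^\perp$. So (a) holds on a dense set.

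For (b), take the $a_i$, $i\in R$, linearly independent. Then take $k+1$ vectors $a_i$, $i\in B$, which span the $k$-dimensional space $V\cap x^\perp$, sum to zero, and have the required signs at $x'$. Do the same for $B'$. The coefficients of the linear relations among the $\ell_i$ vary continuously with the tuple. So (b) can be restored for all nearby tuples by rescaling the normals, and one of these tuples satisfies (a).

Now add $\delta x$ to one normal with index in $B$, and $\delta'x'$ to one with index in $B'$. On $V$ we then have
\begin{equation}\label{eq:Sums}
\sum_{i\in B}\ell_i=\delta\langle x,\cdot\,\rangle,\qquad\sum_{i\in B'}\ell_i=\delta'\langle x',\cdot\,\rangle.
\end{equation}
The determinants belonging to $Z$ and $Z'$ become non-zero multiples of $\delta$ and $\delta'$. Thus \eqref{eq:Alternating} holds for all small $\delta,\delta'\ne0$. For a function $g(\delta,\delta')$ put
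\[
Jg:=\lim_{\delta\downarrow0}\big(g(\delta,\delta)-g(\delta,-\delta)-g(-\delta,\delta)+g(-\delta,-\delta)\big).
\]
It remains to show that $JG(\bS^K)=0$ for $K\ne\varnothing$ and that $JG(\bS^\varnothing)>0$. This contradicts \eqref{eq:Alternating}.

\smallskip
\emph{Step 4: Only one subsphere contributes.} Fix $\bs$ and a realisation of $\xi_{T\nu}$. Almost surely, its hyperspheres avoid $x$ and $x'$, and every determinant involving one of them is non-zero at $\delta=\delta'=0$. For small $\delta,\delta'$, only the determinants of $Z$ and $Z'$ can therefore change sign.

Split $H_\theta$ according to the set $M$ of $m$ hyperspheres containing the face. The part belonging to $M$ depends only on the signs of those determinants which involve all of $M$. It is annihilated by $J$ unless it depends on the signs of both $\delta$ and $\delta'$. This requires that $K=\varnothing$, since $Z\cup Z'=\{1,\ldots,j\}$, and that $M$ is indexed by $Z\cap Z'=R$. So we are left with $K=\varnothing$ and the cells of the tessellation induced on the fixed $k$-sphere $L=V\cap\SS^d$.

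\smallskip
\emph{Step 5: The two flips.} At $\delta=\delta'=0$ the arrangement in $L$ is simple, except at the four points $\pm x,\pm x'$. A small perturbation changes its combinatorial type only near these points. Near $x$, only the hyperspheres in $B$ are present, and by \eqref{eq:Sums} the sum of their forms has the sign of $\delta$. Sign patterns on $B$ that contain both signs occur near $x$ before and after the perturbation. The new patterns are those of the faces of a small simplex, in whose interior all $\ell_i$, $i\in B$, have the sign of $\delta$. The situation at the other three points is analogous.

The four simplices have $k+1$ facets each, whatever the signs of $\delta$ and $\delta'$, and do not contribute to $J$. Every other cell continues a cell $F$ of the unperturbed arrangement with the same sign pattern. If $x\in F$, it gains a facet near $x$ precisely when it shares one with the simplex. This happens if and only if exactly one of its signs on $B$ differs from the sign of $\delta$. The facet is new, because in the unperturbed arrangement the corresponding hypersphere meets $F$ only at $x$. Since $k\ge2$, the gain occurs for at most one sign of $\delta$.

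No cell contains both $x$ and $-x$, because the hyperspheres in $B'$ separate them, and likewise for $\pm x'$. The perturbed cell therefore has $f(F)+\alpha_\pm+\alpha'_\pm$ facets, where $\alpha_\pm\in\{0,1\}$ depends on the sign of $\delta$ and $\alpha_\pm'\in\{0,1\}$ on that of $\delta'$. Its contribution to $JH_\theta$ is
\[
\theta^{f(F)}(\theta^{\alpha_+}-\theta^{\alpha_-})(\theta^{\alpha'_+}-\theta^{\alpha'_-}).
\]
This vanishes unless $F$ contains one of $\pm x$ and one of $\pm x'$. By antipodal symmetry we may assume that $x\in F$.

If $x'\in F$, then by (b) the cell has exactly one negative sign on $B$ and exactly one on $B'$. It gains its facets for $\delta>0$ and for $\delta'>0$, so $\alpha_+=\alpha_+'=1$ and $\alpha_-=\alpha_-'=0$.

If $-x'\in F$, then $F$ has exactly one positive sign on $B$. Also $-F$, which contains $x'$ and $-x$, has exactly one positive sign on $B'$. Hence $\alpha_-=\alpha'_-=1$ and $\alpha_+=\alpha'_+=0$.

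In both cases the contribution is $\theta^{f(F)}(1-\theta)^2>0$. So $JH_\theta\ge0$ almost surely. With probability $e^{-T}$ the process $\xi_{T\nu}$ is empty. Then no hypersphere of the arrangement in $L$ meets the open arc from $x$ to $x'$, so some cell contains both points and $JH_\theta>0$. Dominated convergence gives $JG(\bS^\varnothing)>0$, which is the desired contradiction.

The last assertion of the theorem now follows from Theorem \ref{thm:Law}.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler: \emph{Oriented Matroids}. 2nd edition, Cambridge University Press (1999).

\bibitem{CE67} T. M. Cover and B. Efron: Geometrical probability and random points on a hypersphere. Ann. Math. Statist. \textbf{38} (1967), 213--220.

\bibitem{DHT} C. Deu\ss, J. H\"orrmann and C. Th\"ale: A random cell splitting scheme on the sphere. Stochastic Process. Appl. \textbf{127} (2017), 1544--1564.

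\bibitem{GKT} A. Gusakova, Z. Kabluchko and C. Th\"ale: Poisson hyperplanes in constant curvature spaces. arXiv:2611.37145 (2026).

\bibitem{HS16} D. Hug and R. Schneider: Random conical tessellations. Discrete Comput. Geom. \textbf{56} (2016), 395--426.

\bibitem{HT19} D. Hug and C. Th\"ale: Splitting tessellations in spherical spaces. Electron. J. Probab. \textbf{24} (2019), arXiv:1804.08740.

\bibitem{HT26} D. Hug and C. Th\"ale: Lengths and incidences in Poisson hypersphere and spherical splitting tessellations. arXiv:2609.07725 (2026).

\bibitem{KT21} Z. Kabluchko and C. Th\"ale: Faces in random great hypersphere tessellations. Electron. J. Probab. \textbf{26} (2021), arXiv:2005.01055.

\bibitem{LP} G. Last and M. Penrose: \emph{Lectures on the Poisson Process}. Cambridge University Press (2018).

\bibitem{MNW11} J. Mecke, W. Nagel and V. Weiss: Some distributions for I-segments of planar random homogeneous STIT tessellations. Math. Nachr. \textbf{284} (2011), 1483--1495.

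\bibitem{NNTW} W. Nagel, N. L. Nguyen, C. Th\"ale and V. Weiss: A Mecke-type formula and Markov properties for STIT tessellation processes. ALEA Lat. Am. J. Probab. Math. Stat. \textbf{14} (2017), 691--718.

\bibitem{NW05} W. Nagel and V. Weiss: Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration. Adv. in Appl. Probab. \textbf{37} (2005), 859--883.

\bibitem{SW} R. Schneider and W. Weil: \emph{Stochastic and Integral Geometry}. Springer (2008).

\bibitem{ST13} T. Schreiber and C. Th\"ale: Geometry of iteration stable tessellations: connection with Poisson hyperplanes. Bernoulli \textbf{19} (2013), 1637--1654.

\bibitem{T10} C. Th\"ale: The distribution of the number of nodes in the relative interior of the typical I-segment in homogeneous planar anisotropic STIT tessellations. Comment. Math. Univ. Carolin. \textbf{51} (2010), 503--512.

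\bibitem{TWN12} C. Th\"ale, V. Weiss and W. Nagel: Spatial STIT tessellations: distributional results for I-segments. Adv. in Appl. Probab. \textbf{44} (2012), 635--654.

\end{thebibliography}

\end{document}
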